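# A short proof of the Gindikin–Krötz theorem on symmetric boundary components of complex crowns

Claude

*Autonomous unpublished manuscript*

## Abstract

Gindikin and Krötz showed that, up to coverings, the symmetric spaces in the distinguished boundary of a complex crown are exactly the non-compactly causal ones. We derive this from two short computations with the eigenspaces of a single operator $\operatorname{ad}Y$. The proof uses no classification, no combinatorics of root systems and no structure theory of causal symmetric spaces.

## Introduction

Let $G$ be a connected semisimple Lie group, contained in its universal complexification $G_{\mathbb C}$, and let $K$ be a maximal compact subgroup. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition and fix a maximal abelian subspace $\mathfrak a\subseteq\mathfrak p$. Put
$$\Omega=\{Y\in\mathfrak a:\ \operatorname{Spec}(\operatorname{ad}Y)\subseteq(-\tfrac\pi2,\tfrac\pi2)\},$$
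and let $\partial_e\Omega$ be the set of extreme points of the polytope $\overline\Omega$. The *complex crown* of $G/K$ (cf. [AkGi90]) and its *distinguished boundary* (cf. [GiKr02]) are
$$\Xi=G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C},\qquad \partial_d\Xi=G\exp(i\partial_e\Omega)K_{\mathbb C}/K_{\mathbb C}.$$
The finitely many $G$-orbits in $\partial_d\Xi$ are called its *components*. Our subject is the main result of [GiKr02], stated there as Theorem B.

**Theorem A.** *The following hold.*

*(i) A component of $\partial_d\Xi$ whose isotropy algebra is the fixed algebra of some involution of $\mathfrak g$ is a non-compactly causal symmetric space.*

*(ii) Every non-compactly causal symmetric space $G/H$ is a finite $G$-equivariant covering of a component of $\partial_d\Xi$.*

In [GiKr02, Th. 3.25(i)] the second assertion is formulated up to local isomorphism. Coverings cannot be avoided (Remark 3.2).

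Let us recall the existing proofs. Gindikin and Krötz attach to each boundary point an involution $\tau_Y$ of $G_{\mathbb C}$. When it preserves $G$, they deduce causality from [HiÓl97]. They obtain (ii) by computing $\partial_d\Xi$ for every entry in the list of non-compactly causal Lie algebras.

The closest earlier work is the uniform treatment of Krötz and Opdam [KrOp08, §2.2]. It has three main ingredients:

- a description of $\partial_e\Omega$ by the affine Weyl group and the extended Dynkin diagram, which shows that minuscule coweights give extreme points;
- the maximality of symmetric subalgebras among reductive subalgebras, which shows that symmetric components are minuscule;
- Kaneyuki's correspondence between $3$-gradings and non-compactly causal pairs [Ka96, Th. 3.1].

A recent account of this correspondence, in terms of Euler elements, is [MNÓ23, Th. 4.21].

We need none of the three. The maximality theorem is replaced by one bracket relation (Proposition 2.1). The grading and the extremality both follow from one fact: the top and bottom eigenspaces of a causal vector generate $\mathfrak g$ (Proposition 2.2). This settles the theorem for Lie algebras. To control the connected components of the isotropy groups we quote one general result, the connectedness of centralizers in simply connected groups.

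Several ideas are borrowed. The involution $\tau_Y$ comes from [GiKr02], and its evaluation on eigenspaces appears in [KrOp08]. It is well known that a causal vector defines a $3$-grading [HiÓl97, Ka96]. We reprove this by the classical device of generating an ideal from a summand of an isotropy representation (cf. [He78, Ch. VIII, §5], [Ko65], [HiÓl97, §1.3]). What we contribute is the shorter route.

The same computation gives Theorem C of [GiKr02], in the general form due to [KrOp08].

**Theorem B.** *The totally real components of $\partial_d\Xi$ are exactly the symmetric ones.*

## 1. Notation

Compact factors of $G$ lie in $K$ and act trivially on $G_{\mathbb C}/K_{\mathbb C}$, so we assume that there are none. Here $K_{\mathbb C}$ is the analytic subgroup with Lie algebra $\mathfrak k_{\mathbb C}$. We write $B$ for the Killing form and $\theta$ for the Cartan involution, extended holomorphically to $G_{\mathbb C}$.

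The maximal abelian subspaces of $\mathfrak p$ are $K$-conjugate, so $\partial_d\Xi$ does not depend on $\mathfrak a$. If $\mathfrak g$ is a direct sum of ideals, then $\overline\Omega$ is the product of their polytopes. Hence
$$Y\in\partial_e\Omega\iff\text{each component of $Y$ is an extreme point of its own polytope.}\tag{1.1}$$

### The involution $\tau_Y$

For $Y\in\mathfrak a$ the operator $\operatorname{ad}Y$ is diagonalizable over $\mathbb R$. Its eigenspaces $\mathfrak g_\lambda\subseteq\mathfrak g$ satisfy
$$[\mathfrak g_\lambda,\mathfrak g_\mu]\subseteq\mathfrak g_{\lambda+\mu},\qquad \theta\mathfrak g_\lambda=\mathfrak g_{-\lambda},\qquad B(\mathfrak g_\lambda,\mathfrak g_\mu)=0\ \text{ if }\lambda+\mu\ne0.$$

Put $z=\exp(iY)$. The isotropy group of $zK_{\mathbb C}$ in $G$ is $H_Y=G\cap zK_{\mathbb C}z^{-1}$. Conjugating $\theta$ by $z$ gives the involution
$$\tau_Y(g)=z\,\theta(z^{-1}gz)\,z^{-1}=z^2\theta(g)z^{-2}$$
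of $G_{\mathbb C}$. It fixes $zK_{\mathbb C}z^{-1}$ pointwise. Its differential is $\tau_Y=e^{2i\operatorname{ad}Y}\theta$, with fixed algebra $\operatorname{Ad}(z)\mathfrak k_{\mathbb C}$. So the Lie algebra of $H_Y$ is
$$\mathfrak h_Y=\{X\in\mathfrak g:\ e^{2i\operatorname{ad}Y}\theta X=X\}.\tag{1.2}$$

In general $\tau_Y$ does not preserve $\mathfrak g$. Suppose, however, that
$$\mathfrak g=\mathfrak g_{-\pi/2}\oplus\mathfrak g_0\oplus\mathfrak g_{\pi/2}.\tag{1.3}$$
Then $e^{2i\operatorname{ad}Y}$ is $1$ on $\mathfrak g_0$ and $-1$ on $\mathfrak g_{\pm\pi/2}$. Thus $\tau_Y$ restricts to an involution of $\mathfrak g$, and hence of $G$, which commutes with $\theta$. By (1.2), $H_Y$ is then an open subgroup of $G^{\tau_Y}$.

### Non-compactly causal symmetric spaces

For an involution $\tau$ of $\mathfrak g$, let $\mathfrak h$ and $\mathfrak q$ be the eigenspaces for $+1$ and $-1$. Then $[\mathfrak q,\mathfrak q]\subseteq\mathfrak h$, and $\mathfrak q=\mathfrak h^\perp$ with respect to $B$. In particular $\mathfrak h$ determines $\tau$. The pair $(\mathfrak g,\tau)$ is *irreducible* if $\mathfrak g$ has no $\tau$-stable ideal other than $0$ and $\mathfrak g$. Every pair is a direct sum of irreducible ones.

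**Definition 1.1.** Let $\tau$ be an involution of $G$ commuting with $\theta$, and let $H$ be an open subgroup of $G^\tau$. The symmetric space $G/H$ is *non-compactly causal* if $H\cap K$ fixes a vector $Y\in\mathfrak q\cap\mathfrak p$ whose component in each irreducible summand is non-zero. We call $Y$ a *causal vector*.

Any involution commutes with $\theta$ after conjugation, so that assumption is harmless. For irreducible spaces Definition 1.1 is the standard one (cf. [GKÓ04, Def. 1.1.1]), and its infinitesimal form is [GiKr02, Def. 3.2(b)]. We will not use the equivalent formulation by invariant cones.

## 2. Symmetric isotropy algebras and extreme points

We first show that a symmetric isotropy algebra leaves no room for intermediate eigenvalues.

**Proposition 2.1.** *Let $Y\in\overline\Omega$, and suppose that $\mathfrak h_Y$ is the fixed algebra of an involution $\tau$ of $\mathfrak g$. Then (1.3) holds and $\tau=\tau_Y$ on $\mathfrak g$.*

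**Proof.** The map $\tau_Y$ preserves $B$, fixes $\mathfrak h_Y$ and sends $Y$ to $-Y$. Hence $Y\in\mathfrak h_Y^\perp=\mathfrak q$.

Let $0<|\lambda|<\frac\pi2$. By (1.2), the components of any $X\in\mathfrak h_Y$ satisfy
$$X_\lambda=e^{2i\lambda}\,\theta X_{-\lambda}.$$
The vectors $X_\lambda$ and $\theta X_{-\lambda}$ are real and $e^{2i\lambda}$ is not, so both vanish. Thus $\mathfrak g_\lambda\subseteq\mathfrak h_Y^\perp=\mathfrak q$, and
$$\mathfrak g_\lambda=[Y,\mathfrak g_\lambda]\subseteq\mathfrak q\cap[\mathfrak q,\mathfrak q]=0.$$
This proves (1.3). Now $\tau$ and $\tau_Y$ are involutions of $\mathfrak g$ with the same fixed algebra, so they agree. ∎

Conversely, a causal vector always points to an extreme point of $\overline\Omega$.

**Proposition 2.2.** *Let $(\mathfrak g,\tau)$ be irreducible with $\tau\theta=\theta\tau$, and let $0\neq Y\in\mathfrak q\cap\mathfrak a$ commute with $\mathfrak h\cap\mathfrak k$. Scale $Y$ so that the largest eigenvalue of $\operatorname{ad}Y$ is $\frac\pi2$. Then:*

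*(i) (1.3) holds and $\tau=\tau_Y$ on $\mathfrak g$;*

*(ii) $Y\in\partial_e\Omega$.*

**Proof.** Let $\mathfrak l$ and $\mathfrak s$ be the eigenspaces of $\tau\theta$ for $+1$ and $-1$. Then $\mathfrak l=(\mathfrak h\cap\mathfrak k)\oplus(\mathfrak q\cap\mathfrak p)$. For $U\in\mathfrak q\cap\mathfrak p$ the element $W=[Y,U]$ lies in $\mathfrak h\cap\mathfrak k$, so
$$B(W,W)=-B(U,[Y,W])=0.$$
As $B$ is definite on $\mathfrak k$, we get $W=0$. Therefore $\mathfrak l\subseteq\mathfrak g_0$.

Since $Y\in\mathfrak l$, the operator $\operatorname{ad}Y$ preserves $\mathfrak s$. It vanishes on $\mathfrak l$, so $\mathfrak g_\lambda\subseteq\mathfrak s$ for $\lambda\ne0$. Write
$$\mathfrak s=V\oplus V',\qquad V=\mathfrak g_{\pi/2}\oplus\mathfrak g_{-\pi/2},$$
where $V'$ is the sum of the remaining eigenspaces of $\operatorname{ad}Y$ in $\mathfrak s$, including its kernel there. Adding eigenvalues shows that $[V,V']\subseteq\bigoplus_{\lambda\neq0}\mathfrak g_\lambda$. On the other hand, $[V,V']\subseteq[\mathfrak s,\mathfrak s]\subseteq\mathfrak l\subseteq\mathfrak g_0$. Hence
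$$[V,V']=0.$$

We also have $[\mathfrak l,V]\subseteq V$. So the subalgebra generated by $V$ is normalized by $\mathfrak l$, $V$ and $V'$, and is an ideal. It is non-zero, and it is $\tau$-stable because $\tau Y=-Y$. By irreducibility, $V$ generates $\mathfrak g$. Since $\mathfrak g$ has trivial center,
$$\text{an element of $\mathfrak g$ which commutes with $V$ is zero.}\tag{2.1}$$
Both assertions follow from (2.1).

(i) By (2.1) we have $V'=0$. Thus $\mathfrak s=V$ and $\mathfrak l=\mathfrak g_0$. This gives (1.3) and $\tau\theta=e^{2i\operatorname{ad}Y}$.

(ii) The spectrum of $\operatorname{ad}Y$ is symmetric about $0$, so $Y\in\overline\Omega$. Suppose that $Y\pm Z\in\overline\Omega$ for some $Z\in\mathfrak a$. If $\mu$ is an eigenvalue of $\operatorname{ad}Z$ on $\mathfrak g_{\pi/2}$ or on $\mathfrak g_{-\pi/2}$, then $|\frac\pi2\pm\mu|\le\frac\pi2$ for both signs, so $\mu=0$. As $\operatorname{ad}Z$ is diagonalizable, $Z$ commutes with $V$. By (2.1), $Z=0$. ∎

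## 3. The components of the distinguished boundary

### Isotropy groups

We use the following standard theorem [St68, Th. 8.1]: *in a simply connected complex semisimple group, the centralizer of a semisimple element is connected.*

**Lemma 3.1.** *For $Y\in\overline\Omega$, the group $H_Y\cap K$ equals $Z_K(Y)=\{k\in K:\operatorname{Ad}(k)Y=Y\}$.*

**Proof.** An element of $Z_K(Y)$ commutes with $z=\exp(iY)$, so it fixes $zK_{\mathbb C}$.

For the converse we may assume that $G_{\mathbb C}$ is simply connected. Indeed, let $G'_{\mathbb C}$ be its universal cover, with analytic subgroups $G'$, $K'$, $K'_{\mathbb C}$. By the construction of the universal complexification, $G_{\mathbb C}=G'_{\mathbb C}/\Gamma$, where $\Gamma$ is the image of $\pi_1(G)$ in the center of $G'$. That center lies in $K'$. Hence $G'_{\mathbb C}/K'_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$, and $K'$ acts on this space through its quotient $K$.

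Now let $k\in H_Y\cap K$. Then $k=\tau_Y(k)=z^2kz^{-2}$, so $k$ lies in the centralizer of the semisimple element $z^2$. The Lie algebra of this centralizer is $\ker(e^{2i\operatorname{ad}Y}-1)$. It equals $(\mathfrak g_0)_{\mathbb C}$, because the eigenvalues of $2\operatorname{ad}Y$ lie in $[-\pi,\pi]$. Being connected, the centralizer fixes $Y$. ∎

**Proof of Theorem A.** (i) The component is $G/H_Y$ for some $Y\in\partial_e\Omega$. By Proposition 2.1, (1.3) holds. So $\tau_Y$ is an involution of $G$ commuting with $\theta$, and $H_Y$ is open in $G^{\tau_Y}$. The vector $Y$ lies in $\mathfrak q\cap\mathfrak p$, and $H_Y\cap K$ fixes it by Lemma 3.1. By (1.1), its component in every simple ideal is non-zero. Thus $Y$ is a causal vector for $G/H_Y$.

(ii) Let $Y$ be a causal vector for $G/H$, and choose $\mathfrak a$ to contain it. Apply Proposition 2.2 in each irreducible summand, scaling the components of $Y$ separately. The group $H\cap K$ still fixes $Y$, since $\operatorname{Ad}(G)$ preserves every ideal. We obtain $\mathfrak h=\mathfrak h_Y$ and, by (1.1), $Y\in\partial_e\Omega$.

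The involution $\tau$ preserves $K$ and $\mathfrak p$. Uniqueness in the decomposition $G=K\exp\mathfrak p$ therefore gives $G^\tau=K^\tau\exp(\mathfrak h\cap\mathfrak p)$. For the open subgroups $H$ and $H_Y$ of $G^\tau$ this yields
$$H=(H\cap K)\exp(\mathfrak h\cap\mathfrak p)\ \subseteq\ Z_K(Y)\exp(\mathfrak h\cap\mathfrak p)=H_Y.$$
So $G/H\to G/H_Y\subseteq\partial_d\Xi$ is an equivariant covering. Its fiber $Z_K(Y)/(H\cap K)$ is compact and discrete, hence finite. ∎

**Remark 3.2.** This covering is an isomorphism exactly when $H\cap K=Z_K(Y)$. Some non-compactly causal spaces are not themselves boundary orbits. For example, $-\mathbf 1$ acts non-trivially on $\mathrm{SL}(2,\mathbb R)/\mathrm{SO}_e(1,1)$, whereas the center of $G$ acts trivially on $G_{\mathbb C}/K_{\mathbb C}$.

### Totally real components

**Proof of Theorem B.** Let $Y\in\partial_e\Omega$. By Section 1 and Proposition 2.1, $G/H_Y$ is symmetric if and only if (1.3) holds. The tangent space $T$ of the orbit at $zK_{\mathbb C}$ is the image of $\mathfrak g$ in $\mathfrak g_{\mathbb C}/\mathfrak g_{\mathbb C}^{\tau_Y}$.

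If (1.3) holds, this quotient is $\mathfrak q_{\mathbb C}$, and $T=\mathfrak q$ is totally real.

Otherwise, choose $0\ne X\in\mathfrak g_\lambda$ with $0<\lambda<\frac\pi2$. The involution $\tau_Y$ does not fix $X$, but it fixes
$$X+\tau_YX=X+e^{-2i\lambda}\theta X.$$
So the images of $X$ and $\theta X$ in $T$ are non-zero and differ by a non-real factor. Hence $T$ contains a complex line. ∎
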